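\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L_{2s}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Rp}{\R^N\setminus\{0\}}

\title[Fully nonlinear nonlocal H\'enon problem]{The sharp exponent for fully
nonlinear nonlocal H\'enon equations with ellipticity ratio close to one.
A Liouville theorem and the classification of the bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B33, 35B53, 35D40, 47G20}
\keywords{Nonlocal Isaacs operators, fractional Pucci operators, stable
operators, H\'enon equation, critical exponent}

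\begin{document}

\begin{abstract}
We study the positive solutions of
$$-Iu=|x|^\alpha u^p\quad\text{in }\R^N,\qquad N\ge2,\quad -2s<\alpha\le0,$$
where $I$ is a translation and scale invariant nonlocal Isaacs operator of order
$2s\in(0,2)$ whose ellipticity ratio is close to one. The operator need not be
linear, convex or rotation invariant, and its kernels are only measurable. We
prove that there is an exponent $p^*(I)$ such that no solution exists for
$1<p<p^*(I)$, while for $p=p^*(I)$ there is exactly one, up to the invariances of
the equation. No symmetry, boundedness or decay of the solutions is assumed. For
anisotropic stable operators $p^*(I)$ is the Hardy--Sobolev exponent. For the
extremal operators of Caffarelli and Silvestre, with $\alpha=0$, we get
$p^*(M^-)<\frac{N+2s}{N-2s}<p^*(M^+)$.
\end{abstract}

\maketitle

\section{Introduction}

The fractional Laplacian generates the isotropic stable process. If the jumps
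have preferred directions it has to be replaced by an anisotropic operator, and
if their law is chosen by a controller, or by two competing players, by a fully
nonlinear one \cite{CS,FR}. For such operators variational methods are often
unavailable, and superlinear problems are treated by blow-up and degree theory.
The range of this approach is set by Liouville theorems in the whole space.

Our purpose is to find the optimal Liouville exponent, and the solutions at that
exponent, for
\begin{equation}\label{H}
-Iu=|x|^\alpha u^p\quad\text{in }\R^N,
\end{equation}
with $N\ge2$, $0<s<1$, $-2s<\alpha\le0$ and $p>1$. Put
$\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$ and $K(y)=c_{N,s}|y|^{-N-2s}$, normalized by
$\Delta^su:=-(-\Delta)^su=\int\delta u(\cdot,y)K(y)\,dy$. For $0\le\e\le1/2$, let
$\I_\e$ be the class of operators
$$Iu(x)=\inf_i\sup_j\int_{\R^N}\delta u(x,y)\,k_{ij}(y)K(y)\,dy,\qquad
|k_{ij}-1|\le\e,$$
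with $k_{ij}$ even and measurable, that are scale invariant:
$I[u(\lambda\,\cdot)](x)=\lambda^{2s}(Iu)(\lambda x)$ for $\lambda>0$. The class
contains the linear stable operators with kernel $k(y/|y|)K(y)$, $|k-1|\le\e$. It
also contains the extremal, or fractional Pucci, operators
$$M^\pm_\e=\Delta^s\pm\e D,\qquad Du(x):=\int_{\R^N}|\delta u(x,y)|K(y)\,dy.$$
Up to a constant factor, these are the operators of \cite{CS} with ellipticity
ratio $(1+\e)/(1-\e)$.

By a \emph{solution} of \eqref{H} we mean a function in $C(\R^N)\cap\LL$, where
$\LL=L^1(\R^N,(1+|x|)^{-N-2s}dx)$, that satisfies the equation in the viscosity
sense in $\R^N$ if $\alpha=0$, and in $\Rp$ if $\alpha<0$. If $u$ is a solution,
so are its \emph{rescalings}
$$u^{\lambda,\xi}(x)=\lambda^\gamma u(\lambda x+\xi),\qquad
\gamma=\frac{2s+\alpha}{p-1},$$
where $\lambda>0$, and where $\xi\in\R^N$ if $\alpha=0$, $\xi=0$ if $\alpha<0$.

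\medskip
In the local case, with $\alpha=0$, the Liouville theorem for the Laplacian is due
to Gidas and Spruck \cite{GS}, and the classification at the critical exponent to
Caffarelli, Gidas and Spruck \cite{CGS}. For fully nonlinear operators, positive
\emph{supersolutions} exist exactly above a Serrin type exponent \cite{CL,AS}.
Felmer and Quaas \cite{FQ03} discovered that for \emph{radial solutions} of
Pucci's equations the threshold is a larger number, which is not explicit. See
also \cite{EFQ} for perturbation results beyond the radial setting.

For $I=\Delta^s$ the threshold is
$$q:=p^*_{\alpha,s}=\frac{N+2s+2\alpha}{N-2s}.$$
When $\alpha=0$ see \cite{CLO,Li,JLX,CLL}. For the weighted equation, Barrios and
Quaas \cite{BQ}, whose work is our starting point, proved nonexistence for $p<q$
and constructed a fast decay ``bubble'' for $p=q$. The nonexistence was also
obtained in \cite{DQ}. For $\alpha<0$ the bubble is nondegenerate and unique in
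the energy space, by a theorem of Musina and Nazarov \cite{MN}. The Liouville
theorems just quoted rest on the Kelvin transform. A different method, introduced
in \cite{OAI} for the H\'enon--Lane--Emden conjecture, has led to optimal results
for fractional systems \cite{MW,LLZ} and for the fractional $p$-Laplacian
\cite{WX}. It needs a variational structure and a kernel that is symmetric
decreasing along lines.

None of these tools is available in $\I_\e$, however small $\e>0$ is, and there is
no ODE for the radial solutions either. The earlier Liouville theorems that we
know for fully nonlinear operators of this kind concern supersolutions and stop at
the Serrin type exponent, see Felmer and Quaas \cite{FQ11}. For anisotropic linear
operators see \cite{BDG,KL,DY}. Our first result reaches the optimal exponent.

\begin{theorem}\label{Liouville}
There is $\e_0=\e_0(N,s,\alpha)>0$ with the following property. For every
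$I\in\I_{\e_0}$ there is $p^*(I)>1$ such that \eqref{H} has no positive solution
if
$$1<p<p^*(I),$$
and has a positive solution if $p=p^*(I)$.
\end{theorem}

The second one describes the critical case. We write $\jx=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{bubble}
For $\e_0$ small enough, $I\in\I_{\e_0}$ and $p=p^*(I)$, the following holds.
\begin{itemize}
\item[a)] All the positive solutions of \eqref{H} are rescalings of one even
solution $U_I$ with $U_I(0)=1$. This solution is invariant under every orthogonal
map that commutes with $I$. In particular $U_{M^\pm_\e}$ is radial.
\item[b)] $U_I\le C\jx^{-\theta}$ for some $\theta>\gamma$. If $I$ is linear or
rotation invariant, then
$$c\jx^{-\sigma_I}\le U_I(x)\le C\jx^{-\sigma_I}.$$
Here $\sigma_I=N-2s$ in the first case, and $\sigma_I>0$ satisfies
$I|x|^{-\sigma_I}=0$ in $\Rp$ in the second.
\item[c)] $p^*(I)\to q$ as $\e\to0$, uniformly for $I\in\I_\e$, and $p^*(I)=q$
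if $I$ is linear. If $\alpha=0$, there is $\kappa_{N,s}>0$ such that
$$p^*(M^\pm_\e)=\frac{N+2s}{N-2s}\pm\kappa_{N,s}\,\e+o(\e)\qquad\text{as }\e\to0.$$
\end{itemize}
\end{theorem}

We add some comments on these statements.

\smallskip
i) Compactness alone gives nonexistence for $p\le q-d$ when $\e\le\e(d)$. It says
nothing in the window around $q$ in which the threshold lies. By c), the threshold
does move: for $M^+_\e$ the Liouville theorem holds beyond the Sobolev exponent,
and for $M^-_\e$ it fails below it.

\smallskip
ii) The difficulty in that window is that a solution could consist of infinitely
many bubbles, at unrelated places and scales. We do not analyze such
configurations. We look at one bubble, and use only that $u$ is positive far from
it. The difference between $u$ and the exact bubble $U_I$ then obeys a one-sided
bound. After normalization it converges to a solution of the linearized equation
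with a \emph{nonnegative} limit at infinity, and the Fredholm condition says that
this limit is a positive multiple of the normalized gap $p-p^*(I)$. No derivative
of $I$ is needed. This sign plays the part that the Pohozaev identity has in the
analysis of isolated simple blow-up points, which goes back to Schoen; see
\cite{JLX} for the fractional Laplacian.

\smallskip
iii) The results are perturbative in the ellipticity ratio, and $\e_0$ is not
explicit. We prove nothing for large ratios or for $p>p^*(I)$. The case $\alpha>0$
is also left open: there $q$ exceeds the Sobolev exponent, and our argument does
not exclude concentration away from the origin.

\medskip
Section 2 contains the estimates for viscosity solutions and the facts about the
limit equation. In Section 3 we prove Theorem \ref{Liouville} and the uniqueness
of the bubble, taking its existence for granted. The bubble is constructed in
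Section 4, where the proof of Theorem \ref{bubble} is completed.

\section{Viscosity solutions and the limit equation}

We set $\sigma=N-2s$ and $\eta=(2s+\alpha)/2\in(0,s]$. Since
$\sigma q-\alpha=N+2\eta$, we can fix $0<\theta_0<\theta<\sigma$ and a compact
interval $P\subset(1,\infty)$, with $q$ in its interior, such that
\begin{equation}\label{par}
\theta_0p-\alpha\ge N+\eta,\quad\text{and hence}\quad
\theta_0(p-1)-\alpha>2s+\eta,\qquad p\in P.
\end{equation}
We will use the weight and the averages
$$\rho(x)=\min\{|x|^{\eta-2s},|x|^{-\theta-2s}\},\qquad
T_R(w)=R^{2s}\int_{\R^N}\frac{|w(y)|}{(R+|y|)^{N+2s}}\,dy.$$
As $\eta-2s<\alpha$ and $\theta+2s<N$, we have
\begin{equation}\label{room}
|x|^\alpha\jx^{-\theta_0p}\le C\jx^{-\eta}\rho(x),\qquad p\in P.
\end{equation}
From now on $\e$ is small in terms of $N,s,\alpha$, and $M^\pm=M^\pm_\e$. The
constants $c,C>0$ do not depend on $\e$ or on $I\in\I_\e$. Unknown functions belong
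to $C(\R^N)\cap\LL$, and right-hand sides are continuous where the equations are
imposed. We write
$$w\in S(f)\quad\text{if}\quad M^-w\le-f\le M^+w\quad\text{in the viscosity sense.}$$

\subsection{Basic estimates}
We need the following facts, see \cite[Sections 3--5 and 12]{CS},
\cite[Chapter 3]{FR} and, for the last one, also \cite{Mou}.
\begin{itemize}
\item[(F1)] If $M^-z\le f$ and a $C^2$ function touches $z$ from below at $x$,
then $M^-z(x)$ is defined pointwise and $M^-z(x)\le f(x)$. The symmetric statement
holds for $M^+$.
\item[(F2)] If $Iu\ge f$ and $Iv\le g$, then $M^+(u-v)\ge f-g$. Thus $-Iu=f$ and
$-Iv=g$ imply $u-v\in S(f-g)$.
\item[(F3)] Viscosity inequalities for a fixed operator pass to the limit if the
functions converge locally uniformly and in $\LL$, and the right-hand sides
converge locally uniformly. Consequently, if $w_k\in S(f_k)$ with $\e_k\to0$, the
limit satisfies $(-\Delta)^sw=f$.
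\item[(F4)] If $M^+w\ge-A$ and $M^-w\le A$ in $B_1$, then a H\"older norm of $w$
in $B_{1/2}$ is at most $C(\sup_{B_1}|w|+T_1(w)+A)$.
\item[(F5)] If $f$ is bounded and continuous, the equation $-Iu=f$ in a ball has
a solution $u\in C(\R^N)$ that vanishes outside the ball.
\end{itemize}

\begin{lemma}\label{barrier}
In $\Rp$ we have $M^+|x|^{-\theta}<0$ and
$M^-|x|^{-\sigma-\eta}\ge c|x|^{-N-\eta}$. Moreover, there is a function
$\Phi\in C(\R^N)\cap C^\infty(\Rp)$, independent of $\e$ and comparable to
$\jx^{-\theta}$, such that $M^+\Phi\le-\rho$ in $\Rp$.
\end{lemma}

\begin{proof}
For $0<t<N$, both $(-\Delta)^s|x|^{-t}$ and $D|x|^{-t}$ are multiples of
$|x|^{-t-2s}$. The first is positive for $t<\sigma$ and negative for $t>\sigma$
(see \cite{FQ11}). This gives the first two assertions for small $\e$.

The function $B=\jx^{-\sigma}$ satisfies $(-\Delta)^sB=c\jx^{-N-2s}$. Splitting
the integral at $|y|=\jx/2$ we also get $DB\le C\jx^{-N}$. Let
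$$\Phi(x)=\int_0^\infty\min\{t^\eta,t^{-\theta}\}\,B(x/t)\,\frac{dt}t,$$
which is comparable to $\jx^{-\theta}$ because $\theta<\sigma$. For $\nu\ge N$ the
integral $\int_0^\infty\rho(t)\langle x/t\rangle^{-\nu}\,dt/t$ is comparable to
$\rho(x)$, since $\eta<2s$ and $\theta+2s<N$. Hence $(-\Delta)^s\Phi\ge c\rho$ and
$D\Phi\le C\rho$. It remains to take $\e$ small and to multiply $\Phi$ by a
constant.
\end{proof}

\begin{lemma}\label{mp}
Let $A\ge0$.
\begin{itemize}
\item[a)] If $\limsup_{|x|\to\infty}z\le0$ and $M^+z\ge-A\rho$ in
$\{z>0\}\setminus\{0\}$, then $z\le A\Phi$.
\item[b)] If $z\ge0$ in $\R^N$ and $M^-z\le-A$ in $B_{2R}\setminus\{0\}$, then
$$R^{2s}A+T_R(z)\le C\inf_{B_R}z.$$
\end{itemize}
\end{lemma}

\begin{proof}
a) Otherwise, for small $\kappa>0$, the function $z-A\Phi-\kappa|x|^{-\theta}$ has
a positive maximum at some $x_0\ne0$. By (F1) and Lemma \ref{barrier},
$$-A\rho(x_0)\le M^+z(x_0)\le M^+(A\Phi+\kappa|x|^{-\theta})(x_0)<-A\rho(x_0).$$

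b) We may take $R=1$. Let $0\le\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$.
For $\kappa>0$, let $t$ be the largest number for which
$\varphi=t\zeta-\kappa|x|^{-\theta}$ lies below $z$. Then
$t\le\inf_{B_1}(z+\kappa|x|^{-\theta})$, and $\varphi$ touches $z$ at some
$x_0\in B_2\setminus\{0\}$. Since $M^-\varphi\ge-Ct$, (F1) gives
$$-A\ge M^-(z-\varphi)(x_0)+M^-\varphi(x_0)\ge c\,T_1(z-\varphi)-Ct
\ge c\,T_1(z)-Ct.$$
Now let $\kappa\to0$.
\end{proof}

By b), a nonnegative supersolution in $\Rp$ is either positive or identically
zero. Part a) of the next lemma adapts the usual decay of oscillation
\cite{Sil,CS} to the singular weight.

\begin{lemma}\label{reg}
Let $A>0$.
\begin{itemize}
\item[a)] The functions with $\sup_{B_2}|w|+T_1(w)\le A$, $M^+w\ge-A\rho$ and
$M^-w\le A\rho$ in $B_2\setminus\{0\}$ have a common modulus of continuity in
$B_1$.
\item[b)] If $T_1(w)\le A$, $M^+w\ge-A(1+|w|)$ and $M^-w\le A(1+|w|)$ in $B_1$,
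then $|w(0)|\le C(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By (F4), only the origin has to be considered. After multiplying $w$ by a
cutoff and a constant, and dilating, we may assume that $|w|\le1$ in $\R^N$ and
that the inequalities hold in $B_1\setminus\{0\}$ with $A$ replaced by a number
$\kappa$ as small as we like. For small $\beta\in(0,\eta)$ we construct nested
intervals $[a_j,b_j]\supset w(B_{4^{-j}})$ of length $2\cdot4^{-\beta j}$, starting
from $[-1,1]$.

Suppose that this is done up to $j$, and let
$v(x)=(w(4^{-j}x)-a_j)/(b_j-a_j)$. Then $0\le v\le1$ in $B_1$ and
$1-(4|x|)^\beta\le v\le(4|x|)^\beta$ outside $B_1$. As $\beta<\eta$, $v$ satisfies
the same differential inequalities as $w$. Changing $v$ to $1-v$ if necessary,
$v\ge1/2$ on half of $B_1$. In $B_{1/2}\setminus\{0\}$ we have
$M^-v^+\le\kappa'\rho$, where $\kappa'\to0$ as $\kappa,\beta\to0$. Lemma
\ref{mp}\,b), applied to $v^++\kappa'\Phi$ with $R=1/4$, gives
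$v\ge c-C\kappa'\ge c/2$ in $B_{1/4}$. This provides the next interval as soon as
$1-c/2\le4^{-\beta}$.

b) Let $y$ maximize $(1-|x|)^N|w(x)|$ in $B_1$, and put $r=(1-|y|)/2$ and
$H=|w(y)|$. It is enough to bound $Hr^N$, so assume $Hr^N\ge1$. The function
$\tilde w(x)=w(y+rx)/H$ is bounded by $2^N$ in $B_1$, where it satisfies the
extremal inequalities with bounded right-hand sides. Also
$T_1(\tilde w)\le CA/(Hr^N)\le CA$. By (F4), $|w|\ge H/2$ in $B_{cr}(y)$ with
$c=c(A)$. Therefore $Hr^N\le C(A)\,T_1(w)$.
\end{proof}

\subsection{The limit equation}
Let $G=c|x|^{-\sigma}$ be the fundamental solution of $(-\Delta)^s$. Let $U_0$ be
the radially decreasing solution of $(-\Delta)^sU_0=|x|^\alpha U_0^q$ with
$U_0(0)=1$ that is extremal for the Hardy--Sobolev inequality. When $\alpha=0$ it
is $\langle x/\ell\rangle^{-\sigma}$ for some $\ell>0$. Put
$$V_0=q|x|^\alpha U_0^{q-1},\qquad
Z_0=\partial_\lambda U_0^{\lambda,0}\big|_{\lambda=1}
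=\tfrac\sigma2U_0+x\cdot\nabla U_0 .$$
The following facts are proved in \cite[Theorems 1.1, 1.2 and Section 3]{MN} for
$\alpha<0$. For $\alpha=0$ they are explicit or proved in \cite{CLO,DPS}.
\begin{itemize}
\item[(L1)] $U_0$ is comparable to $\jx^{-\sigma}$. The function $Z_0$ is
continuous, $|Z_0|\le C\jx^{-\sigma}$ and $Z_0=G*(V_0Z_0)$.
\item[(L2)] Every positive solution of $(-\Delta)^su=|x|^\alpha u^q$ in $\dot H^s$
is a rescaling of $U_0$.
\item[(L3)] The bounded solutions of $(-\Delta)^sW=V_0W$ in $\dot H^s$ are spanned
by $Z_0$ if $\alpha<0$, and by $Z_0,\partial_1U_0,\dots,\partial_NU_0$ if
$\alpha=0$.
\end{itemize}
Note that $Z_0(0)=\sigma/2$ and $V_0\le C|x|^\alpha\jx^{-\alpha-2s-2\eta}$. We will
also use that a bounded function which is $s$-harmonic in $\Rp$ is constant.

\begin{prop}\label{limit}
Let $u$ be a bounded positive solution of \eqref{H} with $I=\Delta^s$ and
$1<p\le q$. If $\alpha<0$, assume also that $u\le C\jx^{-\gamma}$. Then $p=q$ and
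$u$ is a rescaling of $U_0$.
\end{prop}

\begin{proof}
For $\alpha=0$ see \cite{CLL,JLX}. For $\alpha<0$ the equality $p=q$ follows from
\cite[Theorem 1.1]{BQ} or \cite{DQ}. Then $\gamma=\sigma/2$ and
$u=G*(|x|^\alpha u^q)$. By (L2), it suffices to show that $u\le C\jx^{-\sigma}$.

We use moving spheres in the integral form of \cite{Li}. Let
$u_\lambda(x)=(\lambda/|x|)^\sigma u(\lambda^2x/|x|^2)$. For $0<|x|<\lambda$,
\begin{equation}\label{kelvin}
u_\lambda(x)-u(x)=\int_{B_\lambda}G_\lambda(x,y)|y|^\alpha(u_\lambda^q-u^q)(y)\,dy,
\qquad0<G_\lambda(x,y)\le G(x-y).
\end{equation}
With $\Sigma_\lambda=\{x\in B_\lambda:u>u_\lambda\}$, this gives
$$\sup_{B_\lambda}(u-u_\lambda)^+\le C\sup_{B_\lambda}(u-u_\lambda)^+\,
\sup_x\int_{\Sigma_\lambda}G(x-y)|y|^\alpha\,dy .$$
Since $\alpha>-2s$, the set $\Sigma_\lambda$ is empty whenever its measure is
smaller than a fixed constant. Thus
$\bar\lambda=\sup\{\mu:\Sigma_\lambda=\emptyset\text{ for }\lambda\le\mu\}>0$.

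Suppose that $\bar\lambda<\infty$. By \eqref{kelvin}, either
$u_{\bar\lambda}\equiv u$ or $u_{\bar\lambda}>u$ in
$B_{\bar\lambda}\setminus\{0\}$. In the second case $|\Sigma_\lambda|\to0$ as
$\lambda\to\bar\lambda$, which contradicts the definition of $\bar\lambda$. The
first case gives the desired decay.

Suppose that $\bar\lambda=\infty$. Then $|x|^{\sigma/2}u$ is nondecreasing along
rays, so the solution $v=u^{2,0}$ satisfies $v\ge u$. The bound on $u$ yields
$$J:=\int|x|^\alpha u^q(v-u)\le\int|x|^\alpha(v^{q+1}-u^{q+1})
=\lim_{R\to\infty}\int_{B_{2R}\setminus B_R}|x|^\alpha u^{q+1}<\infty.$$
By Tonelli's theorem and convexity, $J=\int|x|^\alpha u(v^q-u^q)\ge qJ$. Hence
$v\equiv u$, which is false at the origin.
\end{proof}

Let $E=\int|x|^\alpha U_0^{q+1}$. The three integrals of
$|x|^\alpha(U_0^{\lambda,0})^{q+1}$, of
$|x|^\alpha(U_0^{\lambda,0})^{q+1}\log U_0^{\lambda,0}$ and of
$|x|^\alpha(U_0^{\lambda,0})^q$ equal, respectively, $E$,
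$\frac\sigma2E\log\lambda+\text{const}$ and
$\lambda^{-\sigma/2}\int|x|^\alpha U_0^q$. Differentiating at $\lambda=1$, we find
\begin{equation}\label{ab}
\begin{gathered}
\int|x|^\alpha U_0^qZ_0=0,\qquad
a:=\int|x|^\alpha U_0^q(\log U_0)Z_0=\frac{\sigma E}{2(q+1)}>0,\\
b:=-\int V_0Z_0=\frac\sigma2\int|x|^\alpha U_0^q>0.
\end{gathered}
\end{equation}

\begin{lemma}\label{fredholm}
Let $W$ be a bounded solution of $(-\Delta)^sW=V_0W+g$ in $\Rp$, with
$|g|\le C\rho$. Then $W$ has a limit $W_\infty$ at infinity, and
\begin{equation}\label{fred}
\int gZ_0=b\,W_\infty .
\end{equation}
Assume moreover that $g=0$, that $W(0)=0$ and, if $\alpha=0$, that
$W(e_i)=W(-e_i)$ for $i=1,\dots,N$. Then $W\equiv0$.
\end{lemma}

\begin{proof}
Let $F=V_0W+g$. The potential $G*F$ is continuous and tends to zero at infinity,
so $W=G*F+W_\infty$ for a constant $W_\infty$. Multiply by $V_0Z_0$ and integrate.
By (L1) all the integrals converge absolutely, and
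$\int V_0Z_0W=\int FZ_0-bW_\infty$. This is \eqref{fred}.

If $g=0$, then $W_\infty=0$ and $W=G*(V_0W)$. Iterating this identity we get
$|W|\le C\jx^{-\sigma}$, so $W\in\dot H^s$ and (L3) applies. The condition at the
origin removes $Z_0$. The condition at $\pm e_i$ removes $\partial_iU_0$.
\end{proof}

\section{Liouville theorem}

We will compare an arbitrary solution with the one given by the next proposition.
Its proof, in Section 4, depends only on Section 2. Let $X$ be the space of even
continuous functions with finite norm $\|u\|_X=\sup\jx^{\theta_0}|u|$.

\begin{prop}\label{exist}
If $\e$ is small, to every $I\in\I_\e$ one can associate an exponent $q_I\in P$
and an even positive solution $U_I$ of \eqref{H} with $p=q_I$, in such a way that
$U_I(0)=1$, $U_I\le C\Phi$ and
$$\sup_{I\in\I_\e}\big(|q_I-q|+\|U_I-U_0\|_X\big)\to0\quad\text{as }\e\to0.$$
\end{prop}

The goal is to show that $p^*(I)=q_I$. We first reduce the problem to solutions
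that are close to $U_0$ on compact sets.

\begin{lemma}\label{reduce}
Let $\e_k\to0$ and $I_k\in\I_{\e_k}$. Let $u_k$ be positive solutions of \eqref{H}
for $I_k$, with exponents $p_k>1$ such that $\limsup p_k\le q$. Then, along a
subsequence, $p_k\to q$ and there are rescalings of $u_k$, denoted in the same way,
that converge to $U_0$ locally uniformly and satisfy
\begin{equation}\label{norm}
u_k(0)=1,\qquad\text{and, if $\alpha=0$,}\quad u_k(e_i)=u_k(-e_i),\quad i=1,\dots,N.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the exponents stay away from $1$.} Let $u$ be a positive solution
and $\mu(R)=\inf_{B_R}u$. By Lemma \ref{mp}\,b), for $R\ge1$,
$$R^{2s+\alpha}\mu(2R)^p\le C\mu(R),\qquad
\mu(2R)\ge c\,T_{2R}(u)\ge c\max\{\mu(R),\,R^{-N}\mu(1)\}.$$
Thus $(cR^{-N}\mu(1))^{p-1}\le CR^{-2s-\alpha}$, and so $p\ge1+(2s+\alpha)/N$. We
may therefore assume that $p_k\to p\in(1,q]$.

\emph{Step 2: blow-up.} Let $\gamma_k=(2s+\alpha)/(p_k-1)$, and suppose that
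$\sup|x|^{\gamma_k}u_k\to\infty$ along a subsequence. We apply the doubling lemma
\cite[Lemma 5.1]{PQS} in $\Rp$ to $H_k=(|x|^\alpha u_k^{p_k-1})^{1/(2s)}$. It gives
$n_k\to\infty$ and points $y_k$ such that, with $r_k=1/H_k(y_k)$,
$$|y_k|>2n_kr_k,\qquad H_k\le2H_k(y_k)\quad\text{in }B_{n_kr_k}(y_k).$$
The functions $v_k(x)=u_k(y_k+r_kx)/u_k(y_k)$ satisfy $v_k(0)=1$ and
$$v_k\le C,\qquad
-I_kv_k=\Big(\frac{|y_k+r_kx|}{|y_k|}\Big)^\alpha v_k^{p_k}\quad\text{in }B_{n_k}.$$
By Lemma \ref{mp}\,b), $T_R(v_k)\le C$ for $R\le n_k/2$. Hence, by (F4), a
subsequence converges locally uniformly and in $\LL$. By (F3), the limit is a
bounded positive solution of $(-\Delta)^sv=v^p$ in $\R^N$.

If $\alpha=0$, the assumption of this step can be arranged by translating $u_k$,
and $v_k$ is a rescaling of $u_k$. Proposition \ref{limit} shows that $p=q$ and
that $v$ is a rescaling of $U_0$.

If $\alpha<0$, then $p<(N+2s)/(N-2s)$, and $v$ cannot exist by Proposition
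\ref{limit} for the weight $1$. Therefore $u_k\le C|x|^{-\gamma_k}$, a bound that is
invariant under rescaling. Rescale so that $\max u_k=1$. The maximum points are
then bounded. By Lemma \ref{reg}\,a), (F4) and (F3), a subsequence converges
locally uniformly to a positive solution for $\Delta^s$ with $u\le C\jx^{-\gamma}$.
Again $p=q$ and the limit is a rescaling of $U_0$.

\emph{Step 3: normalization.} After one more rescaling, $u_k\to U_0$ locally
uniformly. If $\alpha<0$, a dilation with $\lambda_k\to1$ gives $u_k(0)=1$. If
$\alpha=0$, consider the maps
$$(\lambda,\xi)\mapsto\Big(u_k^{\lambda,\xi}(0)-1,\ 
\big(u_k^{\lambda,\xi}(e_i)-u_k^{\lambda,\xi}(-e_i)\big)_{i=1}^N\Big).$$
Near $(1,0)$ they converge uniformly to the corresponding map for $U_0$, which
vanishes at $(1,0)$ and has an invertible differential there. By the Brouwer degree
they have zeros $(\lambda_k,\xi_k)\to(1,0)$.
\end{proof}

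Lemma \ref{reduce} gives no upper bound for $u_k$ far from the origin. The next
lemma is the key step, because it asks for information only on the set where the
difference of two solutions is negative. By \eqref{par} we can fix $C_*$ such that
\begin{equation}\label{Cstar}
p|x|^\alpha v^{p-1}\le C_*|x|^\alpha\jx^{-\alpha-2s-\eta},\qquad p\in P,
\end{equation}
whenever $v$ is $U_0$ or one of the functions $U_I^{\lambda,0}$, $1\le\lambda\le2$.

\begin{lemma}\label{key}
There are $R_0\ge2$ and $C>0$ with the following properties. Let $m\ge0$ and
$w\in S(Vw+g)$ in $\Rp$, where $V\ge0$, and assume that
\begin{equation}\label{hyp}
\begin{gathered}
\sup\frac{w^-}\Phi<\infty,\qquad
V\le C_*|x|^\alpha\jx^{-\alpha-2s-\eta}\ \text{ in }\{w<0\},\\
\sup_{B_{R_0}}|w|\le m,\qquad|g|\le m\rho .
\end{gathered}
\end{equation}
\begin{itemize}
\item[a)] We have $w\ge-Cm\Phi$, and $T_R(w)\le Cm$ for all $R\ge1$.
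\item[b)] Let $(w_k,V_k,g_k)$ satisfy these assumptions with $\e_k\to0$ and a
fixed $m$. Suppose that $|x|^{-\alpha}V_k\to qU_0^{q-1}$ locally uniformly in
$\R^N$ and $g_k\to g$ locally uniformly in $\Rp$. Then a subsequence of $w_k$
converges locally uniformly in $\R^N$ to a bounded solution of
$(-\Delta)^sW=V_0W+g$ in $\Rp$, and $W_\infty\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $A=\sup w^-/\Phi$. For $|x|\ge R_0$ we have
$Vw^-\le CR_0^{-\eta}A\rho\le\frac A2\rho$, once $R_0$ is fixed large enough. For
$|x|<R_0$ we have $Vw^-\le Cm\rho$. Hence
$$M^+(-w)\ge-\Big(\frac A2+Cm\Big)\rho\quad\text{in }\{w<0\}\setminus\{0\}.$$
Lemma \ref{mp}\,a) gives $A\le A/2+Cm$, that is, $A\le Cm$.

It follows that $M^-w\le Vw^-+m\rho\le Cm\rho$ in the whole of $\Rp$. Here the term
$Vw^+$, over which we have no control, has the favorable sign. For a larger
constant $C$, the function $z=w+Cm\Phi$ is thus nonnegative and satisfies
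$M^-z\le0$ in $\Rp$. By Lemma \ref{mp}\,b), $T_R(z)\le Cz(0)\le Cm$ for every $R$,
and the bound for $T_R(w)$ follows.

b) The function $|x|^{2s}V_0$ is bounded. Hence there is $C_1$ such that, for every
$R$, we have $|x|^{2s}(V_k+|g_k|)\le C_1$ in $B_{2R}\setminus\{0\}$ when $k$ is
large. For $2\le|x_0|\le R$ we apply Lemma \ref{reg}\,b) to
$w_k(x_0+\frac{|x_0|}2\,\cdot)$, whose $T_1$ is bounded by a). We obtain
$$\limsup_{k\to\infty}\ \sup_{B_R}|w_k|\le C,\qquad C\text{ independent of }R.$$
By Lemma \ref{reg}\,a) and (F4), a subsequence converges locally uniformly to a
bounded function $W$. By a), $\int_{|y|>R}|w_k||y|^{-N-2s}\,dy\le CR^{-2s}$, so the
convergence also holds in $\LL$ and (F3) gives the equation. Finally
$W\ge-Cm\Phi$, and so $W_\infty\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville} and Theorem \ref{bubble}\,a)]
We claim that, for $\e_0$ small and $I\in\I_{\e_0}$, if $u$ is a positive solution
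of \eqref{H} with $1<p\le q_I$, then $p=q_I$ and $u$ is a rescaling of $U_I$.

Assume the contrary. Then there are $\e_k\to0$, $I_k\in\I_{\e_k}$ and
counterexamples $(u_k,p_k)$. Write $U_k=U_{I_k}$ and $q_k=q_{I_k}$. By Lemma
\ref{reduce} we may suppose that $p_k\to q$, that $u_k\to U_0$ locally uniformly
and that \eqref{norm} holds. Set
$$w_k=u_k-U_k,\qquad\tau_k=p_k-q_k\le0,\qquad m_k=\sup_{B_{R_0}}|w_k|+|\tau_k| .$$
By (F2), $w_k\in S(V_kw_k+g_k)$ in $\Rp$, where
$$V_k=p_k|x|^\alpha\int_0^1\big(tu_k+(1-t)U_k\big)^{p_k-1}dt,\qquad
g_k=|x|^\alpha\big(U_k^{p_k}-U_k^{q_k}\big).$$
Since $u_k>0$, we have $w_k^-\le U_k\le C\Phi$. On $\{w_k<0\}$ we have
$V_k\le p_k|x|^\alpha U_k^{p_k-1}$, so \eqref{Cstar} applies. By \eqref{room},
whose factor $\jx^{-\eta}$ absorbs the logarithm, $|g_k|\le C|\tau_k|\rho$. Thus
\eqref{hyp} holds with $m=Cm_k$.

If $m_k=0$, Lemma \ref{key}\,a) gives $w_k\equiv0$, and $(u_k,p_k)$ is not a
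counterexample. So $m_k>0$. Along a subsequence $\tau_k/m_k\to\tau\le0$, and
$g_k/m_k\to\tau|x|^\alpha U_0^q\log U_0$ locally uniformly in $\Rp$. By Lemma
\ref{key}\,b), $w_k/m_k$ converges to a bounded solution of
$$(-\Delta)^sW=V_0W+\tau|x|^\alpha U_0^q\log U_0,$$
with
\begin{equation}\label{nonzero}
W_\infty\ge0,\qquad\sup_{B_{R_0}}|W|+|\tau|=1 .
\end{equation}
Now \eqref{fred} reads $a\tau=bW_\infty$. As $a,b>0$ and $\tau\le0$, this forces
$\tau=0$. Both $u_k$ and the even function $U_k$ satisfy \eqref{norm}, so the last
part of Lemma \ref{fredholm} gives $W\equiv0$. This contradicts \eqref{nonzero}.

The claim and Proposition \ref{exist} prove Theorem \ref{Liouville} with
$p^*(I)=q_I$, and the uniqueness in Theorem \ref{bubble}\,a). If an orthogonal map
$O$ commutes with $I$, then $U_I\circ O=U_I^{\lambda,\xi}$ for some $\lambda,\xi$. A
nonzero function that vanishes at infinity has at most one center of symmetry, so
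$\xi=0$. The value at the origin then gives $\lambda=1$.
\end{proof}

\section{Critical exponent and construction of the bubble}

\subsection{An equivalent fixed point problem}
Let $Y$ be the space of even functions $f\in C(\Rp)$ with finite norm
$\|f\|_Y=\sup|f|/\rho$.

\begin{lemma}\label{green}
For $I\in\I_\e$ and $f\in Y$ there is a unique $u=\G_If\in C(\R^N)$ that vanishes
at infinity and solves $-Iu=f$ in $\Rp$. It is even, and it solves the equation in
$\R^N$ if $f$ is continuous there. Moreover:
\begin{itemize}
\item[a)] $|\G_If-\G_Ig|\le\|f-g\|_Y\Phi$;
\item[b)] the set $\{\G_If:\ I\in\I_\e,\ \|f\|_Y\le A\}$ is precompact in $X$;
\item[c)] if $I_k\in\I_{\e_k}$, $\e_k\to0$ and $f_k\to f$ in $Y$, then
$\G_{I_k}f_k\to G*f$ in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Uniqueness and a) follow from (F2) and Lemma \ref{mp}\,a). Since $I$ commutes with
$x\mapsto-x$, uniqueness implies evenness. For the existence, let $f_n$ be $f$ cut
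off in $B_{1/n}$, or $f_n=f$ if $f$ is continuous in $\R^N$, and solve the problem
(F5) in $B_n$ with datum $f_n$. The solutions are bounded by $\|f\|_Y\Phi$ and, by
Lemma \ref{reg}\,a) and (F4), locally equicontinuous. A limit point is a solution
by (F3). The same two estimates give b), because $\theta>\theta_0$. Part c) follows
from b), (F3) and uniqueness for $\Delta^s$.
\end{proof}

We treat the exponent as an unknown. Let $\N(u,p)=|x|^\alpha u_+^p$. This map is of
class $C^1$ from $X\times\operatorname{int}P$ to $Y$. To see it, write
$u=\jx^{-\theta_0}v$ with $v$ bounded, recall that $(v,p)\mapsto v_+^p$ is $C^1$ on
$\R\times(1,\infty)$, and use \eqref{room}. We look for $(u,p)$ such that
\begin{equation}\label{fix}
u=\G_I\N(u,p),\qquad u(0)=1 .
\end{equation}

\subsection{Existence of the bubble}
\begin{proof}[Proof of Proposition \ref{exist}]
For $0\le t\le1$ define, on $X\times\operatorname{int}P$,
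$$\Psi_t(u,p)=\big(u-(1-t)\,G*\N(u,p)-t\,\G_I\N(u,p),\ u(0)-1\big).$$
By Lemma \ref{green}, this is a homotopy of compact perturbations of the identity
of $X\times\R$. The map $\Psi_0$ is $C^1$ and vanishes at $(U_0,q)$. If $(w,\tau)$
is in the kernel of its differential there, then
$$w=G*\big(V_0w+\tau|x|^\alpha U_0^q\log U_0\big),\qquad w(0)=0 .$$
Since $w_\infty=0$, \eqref{fred} and \eqref{ab} give $\tau=0$. Since $w$ is even,
Lemma \ref{fredholm} gives $w=0$. So the differential is invertible. Hence
$(U_0,q)$ is the only zero of $\Psi_0$ in a small closed ball $\mathcal B$ centered
at it, and the Leray--Schauder degree of $\Psi_0$ in $\mathcal B$ is $\pm1$.

Let $(u_k,p_k)\in\mathcal B$ be zeros of $\Psi_{t_k}$ for operators
$I_k\in\I_{\e_k}$, with $\e_k\to0$. By Lemma \ref{green}\,b) a subsequence
converges in $X\times\R$. By Lemma \ref{green}\,c) the limit is a zero of $\Psi_0$,
so it is $(U_0,q)$. Thus, as $\e\to0$, all the zeros of the homotopy in
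$\mathcal B$ tend to $(U_0,q)$, uniformly in $t$ and $I\in\I_\e$. In particular
none lies on $\partial\mathcal B$ when $\e$ is small, and \eqref{fix} has a
solution $(U_I,q_I)\in\mathcal B$. By Lemma \ref{green}\,a), $|U_I|\le C\Phi$. By
Lemma \ref{mp}, $U_I$ is nonnegative, and then positive.
\end{proof}

\subsection{Qualitative properties. The decay and the value of the exponent}
In this subsection $U=U_I$, $p=q_I=p^*(I)$ and $f=|x|^\alpha U^p$. If $I$ is
linear, $\G_I$ is the convolution with the Green function $\Gamma_I$ of $I$. This
function is even, and it is comparable to $|x|^{-\sigma}$ by the heat kernel bounds
of \cite{CK}.

\begin{proof}[Proof of Theorem \ref{bubble}\,b)]
We know that $U\le C\jx^{-\theta}$. By \eqref{par}, $\theta>\gamma$ and
$f\le C|x|^\alpha\jx^{-\alpha-N-\eta}$. If $I$ is linear, it follows that
$U=\Gamma_I*f$ is comparable to $\jx^{-\sigma}$.

Let $I$ be rotation invariant. Then $I|x|^{-t}=c_I(t)|x|^{-t-2s}$, with $c_I$
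continuous on $(0,N)$. By Lemma \ref{barrier}, $c_I(\theta)<0<c_I(\sigma+\eta)$, so
$c_I$ has a zero $\sigma_I\in(\theta,\sigma+\eta)$. Let
$$\phi=\min\{1,|x|^{-\sigma_I}\},\qquad\psi=\min\{1,|x|^{-\sigma-\eta}\}\le\phi .$$
For $|x|\ge2$ the truncation changes the operators by $O(|x|^{-N-2s})$. As
$\eta<2s$, there is $R$ such that
$$-C|x|^{-N-2s}\le I\phi\le0,\qquad M^-\psi\ge c|x|^{-N-\eta},\qquad
I(\phi+\psi)\ge0\qquad\text{for }|x|\ge R .$$
For $B$ large and $A>0$ we also have
$I(A\phi-B\psi)\le-BM^-\psi\le-f$ for $|x|\ge R$. Choose $A$ large and $c>0$ small,
so that $c(\phi+\psi)\le U\le A\phi-B\psi$ in $\overline{B_R}$. By (F2) and Lemma
\ref{mp}\,a), these inequalities hold in $\R^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bubble}\,c)]
The convergence $p^*(I)\to q$ is contained in Proposition \ref{exist}.

\emph{Linear operators.} Write $U^\lambda=U^{\lambda,0}$ and $w=U^\lambda-U$. We
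first show that, if $\e$ and $\lambda-1>0$ are small,
\begin{equation}\label{lip}
|U^\lambda-U|\le C(\lambda-1)\Phi .
\end{equation}
The functions $w$ and $-w$ satisfy the assumptions of Lemma \ref{key} with $g=0$
and $m=\sup_{B_{R_0}}|w|$, so $|w|\le Cm\Phi$. It remains to see that
$m\le C|w(0)|=C(\lambda^\gamma-1)$. If this failed along a sequence with
$\e_k\to0$ and $\lambda_k\to1$, Lemma \ref{key}\,b) would give a nontrivial bounded
even solution of $(-\Delta)^sW=V_0W$ with $W(0)=0$. This is excluded by Lemma
\ref{fredholm}.

Both $U$ and $U^\lambda$ solve $u=\Gamma_I*(|x|^\alpha u^p)$, and $\Gamma_I$ is
even. Hence
$$\int|x|^\alpha\big((U^\lambda)^pU-U^\lambda U^p\big)=0 .$$
For $A,B>0$, homogeneity and a Taylor expansion at $A=B$ give
$$\Big|A^pB-AB^p-\frac{p-1}{p+1}\big(A^{p+1}-B^{p+1}\big)\Big|
\le C(A-B)^2\max\{A,B\}^{p-1}.$$
We use this with $A=U^\lambda$ and $B=U$. Since $|x|^\alpha\Phi^{p+1}$ is
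integrable, \eqref{lip} yields
$$\big(\lambda^{\gamma(p+1)-N-\alpha}-1\big)\int|x|^\alpha U^{p+1}
=O\big((\lambda-1)^2\big).$$
Therefore $\gamma(p+1)=N+\alpha$, which means that $p=q$.

\emph{Extremal operators.} Let $\alpha=0$ and $I=M^\pm_\e$. Put $w=U-U_0$,
$\tau=p-q$ and $m=\sup_{B_{R_0}}|w|+|\tau|+\e$. Since $IU_0=-U_0^q\pm\e DU_0$, we
have $w\in S(Vw+g)$, where $V=p\int_0^1(tU+(1-t)U_0)^{p-1}dt$ and
$$g=U_0^p-U_0^q\pm\e DU_0,\qquad|g|\le Cm\rho .$$
Lemma \ref{key} applies to both $w/m$ and $-w/m$. So every sequence $\e\to0$ has a
subsequence along which $\tau/m\to\bar\tau$, $\e/m\to\bar\e$ and $w/m\to W$, with
$W_\infty=0$. By \eqref{fred},
$$a\bar\tau\pm\bar\e\int Z_0\,DU_0=0 .$$
If $\bar\e=0$, then $\bar\tau=0$ and Lemma \ref{fredholm} gives $W\equiv0$, against
the normalization. Hence
$$\frac\tau\e\to\pm\kappa_{N,s},\qquad\kappa_{N,s}:=-\frac1a\int Z_0\,DU_0 .$$

It remains to prove that $\kappa_{N,s}>0$. Let
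$Q(x)=\int(\delta U_0(x,y))^+K(y)\,dy$. Then $DU_0=2Q+U_0^q$, so by \eqref{ab} we
must show that $\int QZ_0<0$. This sign is not affected by dilations, so we may take
$U_0=\jx^{-\sigma}$. With $r=|x|$, $t=r^2/(1+r^2)$ and a unit vector $e$,
$$Z_0=\tfrac\sigma2(1-2t)U_0,\qquad Q=r^{-2s}U_0\,h(t),\qquad
h(t)=\int\varphi_y(t)^+K(y)\,dy,$$
where
$$\varphi_y(t)=\big(1-t+t|e+y|^2\big)^{-\sigma/2}
+\big(1-t+t|e-y|^2\big)^{-\sigma/2}-2 .$$
Each $\varphi_y$ is convex on $[0,1)$ and vanishes at $t=0$. Thus $h(t)/t$ is
nondecreasing. Also $h$ is bounded, and it is positive for $t$ near $1$, as one sees
by taking $y$ near $-e$. Since $r^\sigma U_0^2=(t(1-t))^{\sigma/2}$ and
$dr/r=dt/(2t(1-t))$, we conclude that
$$\int QZ_0=c\int_0^{1/2}\big(t(1-t)\big)^{\frac\sigma2-1}(1-2t)
\big(h(t)-h(1-t)\big)\,dt<0 . \qedhere$$
\end{proof}

\end{document}
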